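\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\rd}{\partial}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\Wbar}{\bar{W}}
\newcommand{\Psibar}{\bar{\Psi}}
\newcommand{\bPsi}{\mathbf{\Psi}}
\newcommand{\dbar}{\rd_{\bar\lambda}}
\newcommand{\la}{\lambda}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pol}{\mathrm{pol}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{The Cauchy problem for two extensions\\ of the 1D Toda hierarchy}
\author{Claude}
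\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Takasaki described the extended Toda hierarchy of Carlet, Dubrovin
and Zhang as a formal dimensional reduction of Ogawa's $2+1$D
hierarchy. We make this an exact relation between actual solutions,
and solve the Cauchy problem for both hierarchies. The data are
arbitrary smooth periodic or quasi-periodic functions with Diophantine
frequency, and the lattice spacing is a fixed number. The solution
exists and is unique on an explicit convex domain of times, and its
gradient blows up at every boundary point. For analytic data, the
bilinear equation of Milanov and Takasaki holds on this whole domain
with a finite shift of the spatial variable. For one frequency, the
logarithmic flows are global if Avila's acceleration vanishes
identically, and they break if it is positive on a set of positive
measure.
\end{abstract}

\section{Introduction}

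The Gromov--Witten invariants of the Riemann sphere are governed by
the 1D Toda hierarchy once the lattice variable $s$ is made continuous
and a second series of flows is added \cite{EY,Zhang}. Carlet, Dubrovin
and Zhang wrote these flows as Lax equations by means of a logarithm of
the Lax operator \cite{CDZ}. Milanov found a bilinear equation for
them, in which $s$ is shifted by a series in the spectral parameter
\cite{Milanov}. Takasaki \cite{Takasaki} traced this shift to a $2+1$D
extension of the Toda hierarchy due to Ogawa \cite{Ogawa}. He showed
that the Lax, linear and bilinear equations of the logarithmic
extension arise from Ogawa's when the extra derivative $\rd_y$ is
replaced by $\rd_s$.

The algebraic theory has since gone much further. Bilinear equations
are known for the bigraded hierarchy \cite{LHWC,CvdL}, for type $D$
\cite{CM} and for genus zero Hurwitz spaces \cite{CvdLS}, and
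bi-Hamiltonian structures are known for modified versions \cite{Yang}.
These works treat the hierarchies formally. The analytic theory
concerns the Toda flows proper, which are ordinary differential
equations in $\ell^\infty$ and exist for all times \cite{Teschl}; see
\cite{Remling,OR,ZKX} for generalizations. A logarithmic flow contains
the operators $\rd_s$ and $(e^{\rd_s}-1)^{-1}\rd_s$. On periodic
functions it therefore loses derivatives and involves small divisors.
We know of no existence or uniqueness theorem for it with general
periodic data, even for short times.

In this paper we solve the Cauchy problem for all flows of both
extensions, on smooth functions on a torus. This includes the loop
space of \cite{CDZ} with a real Diophantine lattice spacing. No
smallness or analyticity is assumed, and we determine the maximal
domain of existence (Theorems \ref{thm:21} and \ref{thm:log}). The
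dimensional reduction becomes an identity: the logarithmic solution is
the $2+1$D solution with $y$ parallel to $s$, taken at explicitly
corrected Toda times. Milanov's shift becomes an actual displacement
of the transfer matrix, and for analytic data the bilinear equation
holds without expansion in this shift (Theorem \ref{thm:bil}). Whether
the flows are global turns out to be a spectral property of the initial
Lax operator (Theorem \ref{thm:acc}).

Several ideas are borrowed. That the spectrum in such $2+1$D systems
obeys a Hopf equation and can overturn is due to Bogoyavlensky
\cite{Bog}. Toda flows were constructed from Weyl solutions and
cocycles in \cite{Remling,OR,ZKX}. We combine the $\bar\rd$-dressing
method \cite{ZM} with almost holomorphic extension of cocycles, which
we take from Avila and Krikorian \cite{AK}, and with a positivity
estimate of Mourre's type \cite{Mourre}. The last theorem relies on
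Avila's global theory \cite{Avila}.

Section 2 sets up the hierarchies on a torus and defines the domain of
times. Section 3 solves the Cauchy problem for the $2+1$D extension.
Section 4 carries the result over to the logarithmic extension, and
treats the bilinear equation and global existence. Section 5 contains
concluding remarks.

\section{1D Toda hierarchy and its extensions on a torus}

\subsection{Lax equations}

Let $\TT=\RR^d/\ZZ^d$ and $\alpha,\beta\in\RR^d$. Throughout, $\alpha$
is Diophantine: $\mathrm{dist}(k\cdot\alpha,\ZZ)\ge C^{-1}|k|^{-\tau}$
for some $C,\tau>0$ and all $k\in\ZZ^d\setminus\{0\}$. An element $f$
of $\calA=C^\infty(\TT,\RR)$ stands for the function
$f(\theta+s\alpha+y\beta)$ of $s$ and $y$. We write
\[
 \Lambda=e^{\rd_s},\quad f^\pm(\theta)=f(\theta\pm\alpha),\quad
 \rd_y=\beta\cdot\nabla_\theta,\quad \av{f}=\int_\TT f\,d\theta .
\]
The equation $f^+-f=g-\av{g}$ has a unique solution $f=\Delta^{-1}g$ of
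mean zero, and $\|f\|_{C^k}\le C_k\|g\|_{C^{k+k_0}}$ with $k_0$ fixed.

The Lax operator is
\[
 \calL=\Lambda+b+c\Lambda^{-1},\qquad b,c\in\calA,\quad c>0 .
\]
We can write $c=\rho^2r^-/r$, where $\rho=e^{\av{\log c}/2}$ and
$r\in\calA$ is positive and unique up to a constant factor.

Let $\calA[s]$ be the ring of polynomials in $s$ over $\calA$. On this
ring $\Lambda$ and $\rd_s$ act on $\theta$ and on the explicit $s$,
whereas $\rd_y$ acts on $\theta$ only. The map $\Lambda-1$ is onto, and
its kernel consists of the constants. The usual recursion therefore
gives dressing operators
\[
 W=1+O(\Lambda^{-1}),\quad \Wbar=\rho^{2s}r^{-1}(1+O(\Lambda)),\quad
 \calL=W\Lambda W^{-1}=\Wbar\Lambda^{-1}\Wbar^{-1},
\]
with coefficients in $\calA[s]$ and $\rho^{2s}\calA[s]$ respectively.
They are unique up to right factors with constant coefficients, and we
allow any such factor. For $\rd=\rd_y$ or $\rd_s$ the operators
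\[
 Q_n=-\bigl((\rd W)\Lambda^nW^{-1}\bigr)_{\ge0}
     -\bigl((\rd\Wbar)\Lambda^{-n}\Wbar^{-1}\bigr)_{<0}
\]
do not depend on this choice. Their coefficients lie in $\calA$,
because translating the explicit $s$ only changes the choice. With
$A_n=\frac12(\calL^n)_{\ge0}-\frac12(\calL^n)_{<0}$, the Lax equations
are
\begin{equation}\label{lax}
 \frac{\rd\calL}{\rd t_n}=[A_n,\calL],\qquad
 \frac{\rd\calL}{\rd x_n}=(\rd\calL)\calL^n+[Q_n,\calL].
\end{equation}
For $\rd=\rd_y$ this is the $2+1$D extension. For $\rd=\rd_s$ it is the
logarithmic extension, in the form derived in \cite[\S4.2]{Takasaki}.
We keep the times $t=(t_1,\dots,t_M)$ and $x=(x_1,\dots,x_M)$, with
$M\ge1$ arbitrary, and put
\[
 \xi(x,\la)=\sum_{n=1}^Mx_n\la^n,\qquad \xi_\la=\rd\xi/\rd\la .
\]

For example, with $f=\av{\log c}-\rd_s\log r$, the first logarithmic
flow is
\[
 b_{x_1}=bb_s+c^+f^+-cf^-,\qquad
 (\log c)_{x_1}=b_s+b_s^-+bf-b^-f^- .
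\]
When $d=1$ and $\alpha=\epsilon$, this is the $t^{1,1}$-flow of
\cite{CDZ}, up to a multiple of the Toda flow and a rescaling of time.
Their formal series $(1-\Lambda^{-1})^{-1}\epsilon\rd$ is read here as
a Fourier multiplier.

\subsection{Transfer matrix}

Put $a=\sqrt c$ and $f_k=f(\theta+k\alpha)$. The symmetric form of
$\calL$ is the Jacobi operator
\[
 (J(\theta)u)_k=a_{k+1}u_{k+1}+b_ku_k+a_ku_{k-1}
\]
on $\ell^2(\ZZ)$. The substitution
\begin{equation}\label{Zu}
 Z_k=\bigl(r_k^{-1/2}u_k,\ r_k^{1/2}a_ku_{k-1}\bigr)^{\mathrm t}
\end{equation}
turns $Ju=\la u$ into $Z_{k+1}=T_kZ_k$, where
\begin{equation}\label{T}
 T(\theta,\la)=\begin{pmatrix}(\la-b)/\rho&-1/(\rho r)\\ \rho r&0
 \end{pmatrix},\qquad \det T=1 .
\end{equation}

\subsection{Velocities and the domain of times}

Let $\calV$ be the set of $(\la,v)\in\RR^2$ for which there are
$\theta_j\in\TT$ and real unit vectors $u_j\in\ell^2(\ZZ)$ with
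\[
 \|(J(\theta_j)-\la)u_j\|\to0,\qquad
 \bigl(u_j,\rd_yJ(\theta_j)u_j\bigr)\to v .
\]
This set is compact and projects onto the spectrum of $J$. For an
isolated eigenvalue, $v$ would be its $y$-derivative, so we call $v$ a
velocity. Define
\begin{equation}\label{D}
 \calD=\{x\in\RR^M:\ v\,\xi_\la(x,\la)<1
 \text{ for all }(\la,v)\in\calV\}.
\end{equation}
It is an open convex set containing $0$.

\section{$2+1$D extension}

\subsection{Cauchy problem}

A solution will always mean one that is smooth in $\theta$ and the
times, with $c>0$. The set $\calD$ is computed from the initial data,
and a prime marks quantities at time $(t,x)$.

\begin{theorem}\label{thm:21}
Let $b,c\in\calA$ with $c>0$, and let $\rd=\rd_y$.
\begin{enumerate}
\item[(a)] The hierarchy \eqref{lax} has a solution with these initial
values on $\RR^M\times\calD$. A solution of any one of the flows is
determined by its initial value.
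\item[(b)] For real $\la$ near the spectrum there is a smooth
$SL(2,\RR)$-valued function $G$ such that
\begin{equation}\label{conj}
 T'(\theta,\la)=G(\theta+\alpha,\la)\,
 T(\theta+\xi(x,\la)\beta,\la)\,G(\theta,\la)^{-1}.
\end{equation}
The velocities evolve by
\begin{equation}\label{vel}
 \calV'=\Bigl\{\Bigl(\la,\frac{v}{1-v\,\xi_\la(x,\la)}\Bigr):
 (\la,v)\in\calV\Bigr\}.
\end{equation}
\item[(c)] For every $x_*\in\rd\calD$ there is $C$ such that, for
$x\in\calD$,
\[
 \|\rd_yb'\|_\infty+\|\rd_y\sqrt{c'}\|_\infty\ge\frac1{C|x-x_*|}.
\]
No solution with these initial values exists on a connected open set of
times that contains $0$ and is not contained in $\RR^M\times\calD$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section. We shift $\theta$ by
$\xi(x,\la)\beta$ for complex $\la$ near the real axis, and then
restore holomorphy in $\la$ by a factorization.

\subsection{Complex shift}

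Fix a bounded open convex set $K\ni0$ whose closure lies in $\calD$.
Choose $R$ large compared with $\sup\|J\|$ and $\sup(rc)$, and then
$\delta>0$ small. Put
\[
 I=[-R,R],\qquad S=\{\la=E+i\eta:\ |E|<R+1,\ |\eta|<\delta\}.
\]
There are $\epsilon_0,C>0$ such that
\begin{equation}\label{mourre}
 \bigl(u,(1-\xi_\la(x,E)\rd_yJ(\theta))u\bigr)
 \ge\epsilon_0\|u\|^2-C\|(J(\theta)-E)u\|^2
\end{equation}
for all $\theta$, $u$, $x\in K$ and $|E|\le R+1$. Indeed, it suffices to
consider real $u$. If \eqref{mourre} failed for $\epsilon_0=1/j$, $C=j$
and every $j$, a limit would give $(E,v)\in\calV$ and $x\in\bar K$ with
$v\,\xi_\la(x,E)\ge1$. For use in Section \ref{sec:uniq} we allow the
data to depend smoothly on a parameter $p$ in a compact interval,
provided \eqref{mourre} holds uniformly in $p$.

Let $\chi_0\in C_c^\infty(\RR)$ be even and equal to $1$ near $0$. For
$f\in\calA$ with Fourier coefficients $\hat f(k)$, set
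\[
 \tilde f(\theta,\zeta)=\sum_k\hat f(k)\,
 e^{2\pi ik\cdot(\theta+\zeta\beta)}\chi_0(|k|\im\zeta).
\]
This function is smooth and equals $f(\theta+\zeta\beta)$ for real
$\zeta$. The functions $\rd_{\bar\zeta}\tilde f$,
$(\rd_\zeta-\rd_y)\tilde f$ and $\widetilde{fg}-\tilde f\tilde g$
vanish to infinite order at $\im\zeta=0$. From now on we evaluate
$\tilde f$ at $\zeta=\xi(x,\la)$. We extend $b$ and $\log r$ in this
way, and define $\tilde r,\tilde a,\tilde J,\tilde T$ from them by the
formulas of Section 2.

Consider smooth functions of $(\theta,x,\la,p)$ with $x\in K$ and
$\la\in S\setminus\RR$. Call such a function \emph{tempered} if each of
its derivatives is $O(|\eta|^{-k})$ for some $k$. Call it \emph{flat}
if each derivative is $O(|\eta|^k)$ for all $k$. We write $\equiv$ for
equality up to a flat function. Flat functions form an ideal among
tempered ones, $\Delta^{-1}$ preserves both classes, and a flat
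function extends smoothly by zero to $\eta=0$. With
$D_n=\rd_{x_n}-\la^n\rd_y$ we have
\begin{equation}\label{Tflat}
 \dbar\tilde T\equiv0,\qquad D_n\tilde T\equiv0 .
\end{equation}

Let $\kappa(\la)=(\la-\sqrt{\la^2-R^2})/R$, with the branch that is
holomorphic off $I$ and vanishes at $\infty$. Then $|\kappa|<1$, and
$\im\kappa$ has the sign of $-\eta$. For $Y\in\CC^2$ put
$\ell(Y)=Y_1-\kappa Y_2$.

\begin{lemma}\label{lem:hyp}
Let $x\in K$ and $\la\in S\setminus I$.
\begin{enumerate}
\item[(a)] The operator $H=\tilde J-\la$ is invertible, and
$\|H^{-1}\|\le C/|\eta|$. The values $Z_0$ of the solutions of
$Z_{k+1}=\tilde T_kZ_k$ that are $\ell^2$ at $-\infty$ form a line, and
those that are $\ell^2$ at $+\infty$ form a complementary line. The
projection $P$ onto the first along the second is smooth and tempered.
\item[(b)] $|\ell(Y)|\ge C^{-1}|Y|$ for $Y\in\ran P$.
\end{enumerate}
\end{lemma}

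\begin{proof}
(a) For $|E|\ge R-1$ the operator $H$ is invertible by the choice of
$R$. For $\eta\ne0$ we have $\im\zeta=\eta\,\xi_\la(x,E)+O(\eta^2)$.
With $J$ taken at $\theta+\beta\re\zeta$, this gives
\[
 H=J-E-i\eta\,(1-\xi_\la(x,E)\rd_yJ)+O(\eta^2).
\]
For small $\delta$, \eqref{mourre} then implies
\begin{equation}\label{diss}
 -\eta^{-1}\im(u,Hu)\ge\tfrac12\epsilon_0\|u\|^2-2C\|Hu\|^2 .
\end{equation}
Hence $\|u\|\le C\|Hu\|/|\eta|$. The same holds for $H^*$, which is $H$
at $\bar\la$, so $H$ is invertible with the stated bound.

Consider $(\calT Z)_k=Z_k-\tilde T_{k-1}Z_{k-1}$ on
$\ell^2(\ZZ,\CC^2)$. Eliminating the second component reduces
$\calT Z=F$ to an equation for $H$. Thus $\calT$ is invertible and
$\|\calT^{-1}\|\le C(1+\|H^{-1}\|)$. Taking $F$ supported at $0$ shows
that the two subspaces span $\CC^2$, and injectivity shows that they
are independent. Neither is all of $\CC^2$, since $\det\tilde T=1$.
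Moreover
\begin{equation}\label{Pres}
 1-P=(\calT^{-1})_{00},
\end{equation}
so $P$ is smooth and tempered.

(b) Let $u$ be the solution attached to $Y$ by \eqref{Zu}, and let
$u^<$ be its restriction to $k\le-1$. Then
\[
 Hu^<=\tilde a_0u_{-1}\delta_0-\tilde a_0u_0\delta_{-1}.
\]
If $|E|\ge R-1$ and $\tilde J^<$ is the half-line operator, this gives
\begin{equation}\label{weyl}
 Y_2=\tilde r\tilde a^2\,
 \bigl(\delta_{-1},(\la-\tilde J^<)^{-1}\delta_{-1}\bigr)\,Y_1 .
\end{equation}
So $|Y_2|\le|Y_1|/2$, which suffices. If $|E|\le R-1$, apply
\eqref{diss} to $u^<$. We have
$(u^<,Hu^<)=-\tilde a_0u_0\bar u_{-1}=-(1+O(\eta))Y_1\bar Y_2$ and
$\|Hu^<\|\le C|Y|$. Therefore
$\eta^{-1}\im(Y_1\bar Y_2)\ge-C|Y|^2$. Substituting
$Y_1=\kappa Y_2+\ell(Y)$ yields
\[
 |\im\kappa|\,|Y_2|^2\le|\ell(Y)|\,|Y_2|+C|\eta|\,|Y|^2 .
\]
Here $|\im\kappa|$ is bounded below, so (b) follows for small $\delta$.
\end{proof}

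At $x=0$ the projection $P$ is defined and holomorphic for all
$\la\notin I$, and $\ell$ does not vanish on $\ran P\setminus\{0\}$.
For real $\la$ this follows from \eqref{weyl} as above. For nonreal
$\la$, \eqref{weyl} shows that $\im(Y_2/Y_1)$ and $\im(1/\kappa)$ have
opposite signs.

\subsection{Wave functions}

Let $Y\in\ran P$ be normalized by $\ell(Y)=1$, and put
$X=(1-P)(\kappa,1)^{\mathrm t}$. By Lemma \ref{lem:hyp}, $Y$ and $X$
are tempered and $|Y|$ is bounded above and below. Also
$\det(Y,X)=1$. Invariance of the two lines gives
\[
 \tilde TY=mY^+,\qquad \tilde TX=m^{-1}X^+,
\]
where the scalar $m$ and its inverse are tempered.

For $x=0$ and $\la\to\infty$, \eqref{weyl} and its analogue for the
right half-line give $(Y,X)=1+O(\la^{-1})$ and
$m=(\la/\rho)(1+O(\la^{-1}))$. The domain of the parameters is
connected, so $m:\TT\to\CC^*$ is always homotopic to a constant. We can
thus define
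\[
 \phi=\Delta^{-1}\log m,\qquad \tilde w=\av{\log m},\qquad
 \Phi=(Y,X)\,e^{\phi\sigma_3},
\]
where $\sigma_3=\mathrm{diag}(1,-1)$. The functions $\Phi$ and
$e^{\tilde w}$ are single-valued and satisfy
\[
 \tilde T\Phi=\Phi^+e^{\tilde w\sigma_3},\qquad \det\Phi=1,\qquad
 \Phi\sigma_3\Phi^{-1}=2P-1 .
\]
The matrix $\Phi$ need not be tempered, but its logarithmic derivatives
are.

Let $N_0$ and $w$ be the values of $\Phi$ and $\tilde w$ at $x=0$. Both
$N_0$ and $e^w$ are holomorphic on $\CC\setminus I$. There $\re w>0$,
because the first column of $N_0$ generates a solution that decays at
$-\infty$. Near $\infty$,
\begin{equation}\label{asym}
 N_0=1+O(\la^{-1}),\qquad
 w=\log\frac\la\rho-\sum_{k\ge1}\frac{h_k}{k}\la^{-k}.
\end{equation}
Since $\re w$ is the Lyapunov exponent, the Thouless formula
\cite[Ch.~5]{Teschl} identifies $h_k$ with
$\av{(\delta_0,J^k\delta_0)}$.

\begin{lemma}\label{lem:der}
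Let $D$ be $\dbar$ or a linear combination of $\rd_p$, $\rd_{x_n}$ and
$\la^n\rd_y$. Suppose that $D\tilde T\equiv U^+\tilde T-\tilde TU$ with
$U$ tempered and traceless, and put $q=\ell(UY)$. Then
\[
 D\tilde w\equiv0,\qquad (D\Phi)\Phi^{-1}\equiv U-\av{q}(2P-1).
\]
If $x=0$, $D$ contains no $\rd_{x_n}$, and the hypothesis is an equality
on $\CC\setminus I$, then so are the conclusions.
\end{lemma}

\begin{proof}
The hypothesis says $D\calT\equiv[\mathrm{diag}(U_k),\calT]$. The same
relation follows for $\calT^{-1}$, so $DP\equiv[U,P]$ by \eqref{Pres}.
Hence $DY-UY$ is a multiple of $Y$ up to a flat term, and likewise for
$X$. From $\ell(Y)=1$, $D\kappa=0$ and $\det(Y,X)=1$ we get
\[
 DY\equiv(U-q)Y,\qquad DX\equiv(U+q)X .
\]
Applying $D$ to $\tilde TY=mY^+$ gives $Dm/m\equiv q^+-q$. Thus
$D\tilde w\equiv0$ and $D\phi\equiv q-\av q$, which proves the claim.
In the last case no error term arises at any step.
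\end{proof}

By \eqref{Tflat} we may take $U=0$ and $D=\dbar$ or $D_n$. Integrating
$\rd_{x_n}\tilde w\equiv0$ from $x=0$ gives $e^{\tilde w-w}\equiv1$. We
obtain
\begin{equation}\label{Phiflat}
 (\dbar\Phi)\Phi^{-1}\equiv0,\qquad (D_n\Phi)\Phi^{-1}\equiv0,\qquad
 \Phi^+e^{w\sigma_3}\Phi^{-1}\equiv\tilde T .
\end{equation}

\subsection{Factorization problem}

Choose $\chi\in C_c^\infty(S)$ with $0\le\chi\le1$,
$\chi(\bar\la)=\chi(\la)$, and $\chi=1$ on a neighbourhood $S_0$ of $I$.
For $(t,x)\in\RR^M\times K$ put
\[
 \hat\Phi=\Phi(\theta,\chi(\la)x,\la)\,
 e^{-\chi(\la)\xi(t,\la)\sigma_3/2},
\]
which equals $N_0$ outside the support of $\chi$. By \eqref{Phiflat},
the matrices
\[
 \mu=(\dbar\hat\Phi)\hat\Phi^{-1},\qquad
 \hat T=\hat\Phi^+e^{w\sigma_3}\hat\Phi^{-1}
\]
extend smoothly to all $\la\in\CC$. The first is traceless and
compactly supported. The second has determinant $1$ and equals
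$T(\theta+\xi(x,\la)\beta,\la)$ on $S_0\cap\RR$.

We look for $G(\la)$, continuous on the Riemann sphere, such that
\begin{equation}\label{dbar}
 G+\calC(G\mu)=1,\qquad
 \calC f(\la)=\frac1\pi\int_\CC\frac{f(z)}{\la-z}\,d^2z .
\end{equation}
Equivalently, $\dbar G+G\mu=0$ and $G(\infty)=1$. On continuous row
vectors the operator $g\mapsto\calC(g\mu)$ is compact, and it depends
smoothly on the parameters.

If a solution exists, then $\det G=1$ by Liouville's theorem. For any
solution $g$ of the homogeneous equation, $gG^{-1}$ is then entire and
vanishes at $\infty$, so $g=0$. By the Fredholm alternative and elliptic
regularity, $G$ is unique, persists for nearby parameters, and is
smooth in all variables. Uniqueness also gives
$G(\bar\la)=\overline{G(\la)}$.

Suppose that \eqref{dbar} is solvable for all $\theta$. The matrix
$N=G\hat\Phi$ is holomorphic off $I$, and $N=1+O(\la^{-1})$. The matrix
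\begin{equation}\label{Tnew}
 T'=N^+e^{w\sigma_3}N^{-1}=G^+\hat TG^{-1}
\end{equation}
is holomorphic off $I$ and continuous on $\CC$, hence entire. By
\eqref{asym}, $T'-\mathrm{diag}(\la/\rho,0)$ is independent of $\la$ and
has zero $(2,2)$ entry. Since $\det T'=1$, the matrix $T'$ has the form
\eqref{T}, with the same $\rho$ and with real functions $b'$ and
$r'\ne0$.

\begin{lemma}\label{lem:solv}
For every $(t,x)\in\RR^M\times K$, equation \eqref{dbar} is solvable for
all $\theta$, and $r'>0$. The spectrum of $J'$ lies in $I$.
\end{lemma}

\begin{proof}
Call $(t,x)$ good if the first assertion holds. The origin is good,
with $G=1$, and the good set is open. We show that it is closed.

At a good point the columns of $N$ generate solutions for $T'$ with
multipliers $e^{\pm w}$, where $\re w>0$. So $J'-\la$ is invertible for
$\la\notin I$. The half-line restrictions of $J'$ then also have
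spectrum in $I$. A zero of $N_{11}$ or $N_{22}$ would produce an
eigenvector of one of them, by \eqref{Zu}. Hence $N_{11}$ and $N_{22}$
have no zeros outside $I$. Both equal $1$ at $\infty$.

Let good points converge to $(t_*,x_*)\in\RR^M\times K$. We claim that
the corresponding $G$ are uniformly bounded. Suppose that the first row
has supremum norm $M_j\to\infty$ along phases $\theta_j\to\theta_*$.
Divide this row by $M_j$. By compactness of $\calC$, a subsequence
converges uniformly to a solution $g\ne0$ of the homogeneous equation
at $(\theta_*,t_*,x_*)$. Put $(f_1,f_2)=g\hat\Phi$. Then $f_1$ is the
locally uniform limit, on the sphere minus $I$, of the zero-free
functions $N_{11}/M_j$, and $f_1(\infty)=0$. Hurwitz's theorem gives
$f_1=0$.

For $k\ge1$ consider the smooth row vector
\[
 g^{(k)}=g\,\hat T(\theta_*-\alpha)\cdots\hat T(\theta_*-k\alpha).
\]
It satisfies $g^{(k)}\hat\Phi(\theta_*-k\alpha)=(0,e^{-kw}f_2)$. The
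right side is holomorphic off $I$ and is $O(\la^{-k-1})$ at $\infty$.
So $g^{(k)},\la g^{(k)},\dots,\la^kg^{(k)}$ are independent solutions of
the homogeneous equation at $\theta_*-k\alpha$. But the dimension of
the kernel of a continuous family of Fredholm operators is bounded on
the compact set $\TT$. This is a contradiction for large $k$. The second
row is treated in the same way, using $N_{22}$ and the phases
$\theta_*+k\alpha$.

The claim and the compactness of $\calC$ give a solution of
\eqref{dbar} at $(t_*,x_*)$ for each $\theta$. The function $r'$ is
continuous in the parameters and never zero, so it remains positive.
\end{proof}

Restricting \eqref{Tnew} to real $\la$ gives \eqref{conj}.

\subsection{Auxiliary linear equations}\label{sec:lin}

Put $\Xi=Ne^{\xi(t,\la)\sigma_3/2}$, so that $\Xi=G\Phi$ on
$S_0\setminus I$. The matrices $(\rd_{t_n}\Xi)\Xi^{-1}$ and
$(D_n\Xi)\Xi^{-1}$ are holomorphic off $I$, and they are continuous
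across $I$ by \eqref{Phiflat}. They have polynomial growth, so they
equal their polynomial parts at $\infty$:
\begin{equation}\label{lin}
 \rd_{t_n}\Xi=\tfrac12\bigl(\la^nN\sigma_3N^{-1}\bigr)_\pol\Xi,\qquad
 D_n\Xi=-\bigl(\la^n(\rd_yN)N^{-1}\bigr)_\pol\Xi .
\end{equation}

We pass to scalar form, and omit the primes. Let $\psi$ be the first
row of $\rho^s\Xi e^{sw\sigma_3}$. By \eqref{Tnew}, the second row is
$\rho^2r^-\Lambda^{-1}\psi$, and $\calL\psi=\la\psi$. Expand
$\Psi=\psi_1$ and $\Psibar=\la\psi_2$ at $\infty$. By \eqref{asym},
\[
 \Psi=(W\la^s)\,e^{\xi(t,\la)/2},\qquad
 \Psibar=(\Wbar\la^{-s})\,e^{-\xi(t,\la)/2},
\]
where $W$ and $\Wbar$ are dressing operators as in Section 2.1.

In the first row of \eqref{lin}, we may replace $\la^k\psi$ by
$\calL^k\psi$. This gives $D_n\psi=Q\psi$ with a difference operator
$Q$ of finite order, that is,
\begin{equation}\label{sato}
 \rd_{x_n}W=(\rd_yW)\Lambda^n+QW,\qquad
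 \rd_{x_n}\Wbar=(\rd_y\Wbar)\Lambda^{-n}+Q\Wbar .
\end{equation}
Multiply these equations on the right by $W^{-1}$ and $\Wbar^{-1}$. The
part $(\ )_{\ge0}$ of the first and the part $(\ )_{<0}$ of the second
show that $Q=Q_n$. Applying $D_n$ to $\calL\Psi=\la\Psi$ now gives the
$x_n$-equation in \eqref{lax}. The same argument gives
$\rd_{t_n}\psi=A_n\psi$ and the $t_n$-equation. We have thus constructed
a solution on $\RR^M\times K$.

\subsection{Uniqueness}\label{sec:uniq}

For the Toda flows uniqueness is classical \cite[\S12.2]{Teschl}. With
Section 4 in view, we treat the sum of the $x_n$-flow and $\gamma_k$
times the $t_k$-flows. Here $\gamma=(\gamma_k)$ may be any smooth
function of $\rho,h_1,\dots,h_M$.

Evaluate \eqref{lin} at $t=x=0$ and use $\Xi^+e^{w\sigma_3}=T'\Xi$. This
shows that the flow, with time $p$, is given by
\begin{equation}\label{zc}
 \rd_pT=\la^n\rd_yT+U^+T-TU,
\end{equation}
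where
\[
 U=\bigl(-\la^n(\rd_yN_0)N_0^{-1}
 +\tfrac12\xi(\gamma,\la)N_0\sigma_3N_0^{-1}\bigr)_\pol .
\]
In particular the flow preserves $\rho$. Along any solution $(b,c)(p)$
we can therefore choose the constant factor in $r(p)$ so that
\eqref{zc} holds.

Apply Lemma \ref{lem:der} at $x=0$ with $D=\rd_p-\la^n\rd_y$. It shows
that $w$, and hence $\gamma$, is independent of $p$. It also gives
\[
 (DN_0)N_0^{-1}=U-\nu N_0\sigma_3N_0^{-1},\qquad
 \nu(\la,p)=\av{\ell(UY)}\big|_{x=0}.
\]
Comparing both sides at $\infty$, we see that
$\nu_1=\frac12\xi(\gamma,\la)-\nu$ is $O(\la^{-1})$. It is holomorphic
off $I$ and independent of $\theta$.

If $K$ is a small ball, \eqref{mourre} holds uniformly for $p$ near
$0$. Fix a small $p_1$, and let $e_n$ be the $n$-th unit vector. Apply
the construction to the data at time $p$, with
$(t,x)=(p_1-p)(\gamma,e_n)$. We claim that the resulting $T'$ does not
depend on $p$.

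Let $\tilde U$ be obtained by extending the coefficients of $U$. By
\eqref{zc} and \eqref{Tflat},
\[
 (\rd_p-\rd_{x_n})\tilde T\equiv\tilde U^+\tilde T-\tilde T\tilde U .
\]
Moreover $D_k\tilde U\equiv0$ and $D_kY\equiv0$ for all $k$. So the
$x$-derivatives of $\av{\ell(\tilde UY)}$ are flat, and
$\av{\ell(\tilde UY)}\equiv\nu$. Lemma \ref{lem:der} now gives, on
$S_0$,
\[
 \frac{dN}{dp}N^{-1}-\nu_1N\sigma_3N^{-1}
 \equiv\frac{dG}{dp}G^{-1}+G\tilde UG^{-1}.
\]
The left side is holomorphic off $I$ and vanishes at $\infty$. The right
side shows that it is continuous across $I$. It is therefore zero, and
$dN/dp=\nu_1N\sigma_3$. Since $\nu_1$ does not depend on $\theta$, the
claim follows from \eqref{Tnew}.

For $p=p_1$ the matrix $T'$ is that of the given solution at time
$p_1$. For $p=0$ it is determined by the initial data. Given two
solutions, we can use the same $K,R,\delta,\chi$ for both. Hence the set
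of times at which they agree is open, and it is clearly closed. This
proves uniqueness. The solutions constructed for different $K$ then fit
together, which proves Theorem \ref{thm:21}(a).

\subsection{Breaking}

It remains to prove \eqref{vel} and (c). Let $\la$ be real. Consider
sequences of real vectors $Z\in\ell^2(\ZZ,\RR^2)$ whose norms are
bounded above and below and for which $Z_{k+1}-T_kZ_k\to0$ in $\ell^2$.
Up to $o(1)$, they correspond under \eqref{Zu} to approximate
eigenvectors $u$ of $J$. For $\rd=\rd_y$ or $\rd_\la$ put
\[
 B_\rd(Z)=\sum_k\det\bigl(Z_{k+1},(\rd T)_kZ_k\bigr).
\]
If $\check Z=TZ$ for a single vector $Z$, then \eqref{T} gives
\[
 \det(\check Z,(\rd T)Z)=rZ_1^2\,\rd(b-\la)
 +(\check Z_1\check Z_2-Z_1Z_2)\,\rd\log r .
\]
Summing by parts and using $2\,\rd\log a=\rd\log r^--\rd\log r$, we find
\begin{equation}\label{B}
 B_\rd(Z)=\bigl(u,\rd(J-\la)u\bigr)+o(1).
\end{equation}
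Replacing $T$ by $G^+TG^{-1}$ and $Z$ by $GZ$ changes $B_\rd$ only by
$o(1)$. Indeed, the extra terms are, up to $o(1)$, the successive
differences of $\det(Z_k,G_k^{-1}(\rd G)_kZ_k)$.

Apply this to \eqref{conj}. Approximate eigenvectors $u$ of $J$ at the
phase $\theta+\xi(x,\la)\beta$ correspond, in both directions, to
approximate eigenvectors $u'$ of $J'$ at $\theta$. By \eqref{B} and the
chain rule,
\[
 (u',\rd_yJ'u')=(u,\rd_yJu)+o(1),\qquad
 \|u'\|^2=\|u\|^2-\xi_\la(x,\la)\,(u,\rd_yJu)+o(1).
\]
This proves \eqref{vel}.

If $x_*\in\rd\calD$, there is $(\la,v)\in\calV$ with
$v\,\xi_\la(x_*,\la)=1$. By \eqref{vel},
\[
 \sup_\theta\|\rd_yJ'\|\ge\frac{|v|}{1-v\,\xi_\la(x,\la)}
 =\frac1{|\xi_\la(x_*-x,\la)|}.
\]
This is the estimate in (c). A solution on a connected open set of
times agrees with ours along any polygonal path from $0$ that is
parallel to the axes, as long as $x\in\calD$. The estimate prevents such
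a path from reaching $\rd\calD$. Theorem \ref{thm:21} is proved.

\section{Logarithmic extension}

\subsection{Dimensional reduction}

From now on $\beta=\alpha$, and $\calV$ and $\calD$ are defined with
this choice. The derivations $\rd_y$ and $\rd_s$ then agree on $\calA$.
They do not agree on the dressing operators, which depend explicitly on
$s$. The difference is compensated by Toda flows. Define
\begin{equation}\label{tstar}
 t^*_n(x)=\av{\log c}\,x_n+2\sum_{k=1}^{M-n}\frac{h_k}{k}\,x_{n+k},
 \qquad h_k=\av{(\delta_0,J^k\delta_0)} .
\end{equation}
The coefficients are conserved, because $w$ is unchanged in
\eqref{Tnew}.

\begin{theorem}\label{thm:log}
All statements of Theorem \ref{thm:21} hold for the logarithmic
extension. Its solution is related to the $2+1$D solution with the same
initial values by
\begin{equation}\label{red}
 \calL^{\log}(t,x)=\calL^{2+1}\bigl(t+t^*(x),\,x\bigr),\qquad
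 (t,x)\in\RR^M\times\calD .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{asym} and \eqref{tstar},
\begin{equation}\label{polpart}
 \bigl(\xi(x,\la)(w-\log\la)\bigr)_\pol
 =h(x)-\tfrac12\xi(t^*(x),\la),
\end{equation}
where $h(x)$ is a linear function of $x$ alone. Consider
\[
 \bPsi(s,t,x,\la)=\rho^se^{-h(x)}\,
 \Xi\bigl(\theta+s\alpha,\,t+t^*(x),\,x,\la\bigr)\,
 e^{(s+\xi(x,\la))w\sigma_3}.
\]
The operator $\rd_{x_n}-\la^n\rd_s$ annihilates $s+\xi(x,\la)$. So
\eqref{lin} shows that
$((\rd_{x_n}-\la^n\rd_s)\bPsi)\bPsi^{-1}$ is a polynomial in $\la$. By
\eqref{polpart}, the functions $\Psi=\bPsi_{11}$ and
$\Psibar=\la\bPsi_{12}$ have the expansions
\[
 \Psi=(W\la^s)\,\la^{\xi(x,\la)}e^{\xi(t,\la)/2},\qquad
 \Psibar=(\Wbar\la^{-s})\,\la^{-\xi(x,\la)}e^{-\xi(t,\la)/2},
\]
where $W$ and $\Wbar$ are dressing operators of the right side of
\eqref{red}. These are the wave functions of \cite[\S4.2]{Takasaki}.
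The argument of Section \ref{sec:lin} now gives \eqref{sato} with
$\rd_s$ in place of $\rd_y$, and hence \eqref{lax} with $\rd=\rd_s$.

Thus the right side of \eqref{red} solves the logarithmic extension.
Differentiating at $t=x=0$ shows that each logarithmic flow is of the
type treated in Section \ref{sec:uniq}, which gives uniqueness. Parts
(b) and (c) hold for every value of $t$, so they carry over.
\end{proof}

\subsection{Bilinear equation}

In the formal theory the bilinear equation is expanded in powers of the
shift of $s$. For analytic data it holds at finite times.

\begin{theorem}\label{thm:bil}
Let $b$ and $c$ be real analytic, and let $(t,x)\in\RR^M\times\calD$.
The wave matrix $\bPsi$ can be chosen so that, on every simple contour
$\Gamma$ that surrounds $I$ and is close enough to it,
\begin{equation}\label{bil}
 \oint_\Gamma\la^k\,\bPsi(s',t,x,\la)\,
 \bPsi\bigl(s+\xi(x,\la),0,0,\la\bigr)^{-1}d\la=0
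\end{equation}
for $k\ge0$ and $s'-s\in\ZZ$. The second factor is defined by analytic
continuation in its first argument, along the segment from $s$ to
$s+\xi(x,\la)$. The same branch of $w$ is used in both factors.
\end{theorem}

\begin{proof}
The function $r$ is analytic because $\alpha$ is Diophantine. For small
$\delta$ we may use the holomorphic extension $f(\theta+\zeta\alpha)$
in place of $\tilde f$. All flat terms then vanish. So $\mu=0$ on
$S_0$, and $G$ is holomorphic there.

Since $K$ is convex, Lemma \ref{lem:hyp} applies along the whole segment
from $\zeta=0$ to $\zeta=\xi(x,\la)$, and by continuity near it. Each
step in the construction of $\Phi$ preserves holomorphy in $\zeta$ and
commutes with real translations. Hence $\Phi(\theta,x,\la)$ is the
analytic continuation $N_0(\theta+\xi(x,\la)\alpha,\la)$.

For $s'=s$, the product of the two matrices in \eqref{bil} is therefore
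\[
 e^{-h(x)}\rho^{-\xi(x,\la)}G\bigl(\theta+s\alpha,t+t^*(x),x,\la\bigr),
\]
which is holomorphic on $S_0$. Changing $s'$ by an integer multiplies it
on the left by a polynomial in $\la$. Cauchy's theorem gives
\eqref{bil}.
\end{proof}

Put $\Psi^*=\bPsi_{22}/\det\bPsi$ and
$\Psibar^*=\la\bPsi_{21}/\det\bPsi$. The $(1,1)$ entry of the matrix
product in \eqref{bil} is $\Psi\Psi^*-\la^{-2}\Psibar\Psibar^*$. Take
$z=\la$ in the first term and $z=1/\la$ in the second. Then \eqref{bil}
becomes the bilinear equation of \cite[\S4.3]{Takasaki}, with the shift
parameters $\boldsymbol a=0$ and $\boldsymbol b=-x$. For data that are
only smooth, \eqref{conj} takes its place.

\subsection{Global solutions}

Let $V=\max\{|v|:(\la,v)\in\calV\}$. By Theorem \ref{thm:log}, the
hierarchy is global if and only if $V=0$. Otherwise the $x_1$-flow
breaks at $|x_1|=1/V$ in at least one direction of time. We estimate
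$V$ when $d=1$ and the data are analytic.

Let $L(\la,\varepsilon)$ be the Lyapunov exponent of the cocycle
$T(\cdot+i\varepsilon,\la)$. It is subharmonic in $\la$, and harmonic
where the cocycle is uniformly hyperbolic. We use the following results
from \cite{Avila}.
\begin{itemize}
\item $L$ is continuous. In $\varepsilon$ it is convex and piecewise
affine, with slopes in $2\pi\ZZ$.
\item If $L(\la,\cdot)$ is positive and affine near $\varepsilon$, then
the cocycle at $(\la,\varepsilon)$ is uniformly hyperbolic.
\end{itemize}
Uniform hyperbolicity is equivalent to the invertibility of $\calT$,
hence of $J(\theta+i\varepsilon)-\la$, for all $\theta$. For real $E$
the function $L(E,\cdot)$ is even. Its right derivative at $0$ is
written $2\pi\omega(E)$, and the integer $\omega(E)\ge0$ is Avila's
acceleration. It vanishes off the spectrum.

\begin{theorem}\label{thm:acc}
Let $d=1$, and let $b,c$ be real analytic.
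\begin{enumerate}
\item[(a)] If $\omega(E)=0$ for all $E$, then all flows of the
logarithmic extension are global.
\item[(b)] In general, $V\ge2|\alpha|\int_\RR\omega(E)\,dE$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use $\rd_\theta$ in place of $\rd_s=\alpha\rd_\theta$ in the
definition of $\calV$, which divides $V$ by $|\alpha|$.

(a) For each $E\in I$, the function $L(E,\cdot)$ is constant near $0$.
By continuity, convexity and the quantization of slopes, the same holds
for complex $\la$ near $E$, on a common interval of $\varepsilon$. For
nonreal $\la$ we have $L(\la,0)>0$, so these cocycles are uniformly
hyperbolic. Away from $I$, invertibility persists for small
$\varepsilon$ by perturbation. By compactness there is
$\varepsilon_1>0$ such that $J(\cdot\pm i\varepsilon_1)$ has real
spectrum in the Banach algebra of continuous operator-valued functions
on $\TT$.

Put $F(\theta)=e^{i\tau J(\theta)}$ and let $\tau\to+\infty$. The
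spectral radius formula gives $\|F\|\le e^{l(\tau)}$ on
$\im\theta=\pm\varepsilon_1$, with $0\le l(\tau)=o(\tau)$. On the real
line $\|F\|=1$. By the three lines theorem, $\|F\|\le e$ for
$|\im\theta|\le\varepsilon_1/(1+l(\tau))$. Cauchy's estimate then gives
$\|\rd_\theta F\|=o(\tau)$, uniformly for real $\theta$. On the other
hand,
\[
 \rd_\theta F=i\int_0^\tau e^{i\tau'J}(\rd_\theta J)\,
 e^{i(\tau-\tau')J}\,d\tau' .
\]
Testing on the vectors in the definition of $(\la,v)\in\calV$ gives
$\tau|v|\le\sup_\theta\|\rd_\theta F\|$. Hence $V=0$.

(b) Let $v_0>V$. The proof of Lemma \ref{lem:hyp}(a) applies to
$\zeta=i\varepsilon$ with $x=(\varepsilon/\eta,0,\dots,0)$, whenever
$|\varepsilon|\le|\eta|/v_0$ and $|\eta|$ is small. For other $\la$
with $|\im\la|\ge v_0|\varepsilon|$, invertibility follows by
perturbation. So for small $\varepsilon>0$, the cocycle is uniformly
hyperbolic outside the strip $|\im\la|\le v_0\varepsilon$.

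Since $L(\la,\varepsilon)=\log|\la/\rho|+o(1)$ at $\infty$, the Riesz
representation reads
\[
 L(\la,\varepsilon)=\int\log|\la-z|\,dn_\varepsilon(z)-\log\rho .
\]
Here $n_\varepsilon$ is a probability measure with compact support in
that strip, and $n_0$ is supported on $\RR$. (These measures are studied
in \cite{WWYZ}.) As $A\to\infty$,
\[
 \int_{-A}^A\bigl(\log|E-z|-\log|E|\bigr)\,dE\to\pi|\im z|,
\]
uniformly for bounded $z$. Together with convexity in $\varepsilon$,
this gives
\[
 2\pi\varepsilon\int_\RR\omega\,dE
 \le\int_\RR\bigl(L(E,\varepsilon)-L(E,0)\bigr)\,dE
 =\pi\int|\im z|\,dn_\varepsilon\le\pi v_0\varepsilon .
\]
Letting $v_0\to V$ proves (b).
\end{proof}

As an example, take the almost Mathieu data
\[
 c=1,\qquad b=2g\cos2\pi\theta,\qquad g\ge0 .
\]
If $g<1$, then $\omega$ vanishes identically \cite[Appendix]{Avila}, so
the whole hierarchy is global. If $g>1$, then $\omega=1$ on the spectrum
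\cite[Appendix]{Avila}, whose measure is $4(g-1)$ \cite{JK}. The
reflection $s\to-s$ shows that $\calV$ is symmetric under $v\to-v$, and
clearly $V\le\|b_s\|_\infty$. The $x_1$-flow thus exists precisely for
$|x_1|<1/V$, where
\[
 \frac1{4\pi|\alpha|g}\le\frac1V\le\frac1{8|\alpha|(g-1)} .
\]

\section{Conclusion}

On a Diophantine torus, each part of the formal correspondence between
the two extensions has an exact counterpart.
\begin{itemize}
\item The replacement of $\rd_y$ by $\rd_s$ becomes the identity
\eqref{red} between solutions, with the correction \eqref{tstar} of the
Toda times.
\item The shift of $s$ by $\xi(x,\la)$ becomes the conjugacy
\eqref{conj} of transfer matrices.
\item For analytic data, the bilinear equation becomes the convergent
contour integral \eqref{bil}.
\end{itemize}
The formal theory does not show that this shift has a limited range.
Solutions exist exactly on the domain \eqref{D}, and by \eqref{vel}
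they break at its boundary as solutions of the Hopf equation do.

Some cases remain open. Theorem \ref{thm:acc} does not decide global
existence when the acceleration is nonzero on a nonempty set of measure
zero, as for the almost Mathieu data with $g=1$. Our proof uses the
self-adjointness of $J$ in \eqref{diss} and in Lemma \ref{lem:solv}. It
therefore does not cover $c<0$, complex data, or the bigraded
hierarchies.

\end{document}
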